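# Stable D-brane orbits near compactified NS5-branes

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study a D$p$-brane in the field of $k$ coincident NS5-branes with transverse space $\mathbf R^3\times\mathbf S^1$. We keep the full harmonic function and let the probe move along the circle. Bound orbits were previously known at large distance and below the escape energy, and we remove both restrictions. Stable orbits exist for every value of the angular momentum, at every energy above the escape energy, and arbitrarily deep in the throat. If $j$ is the angular momentum in units of the critical value of the uncompactified problem, then stable orbits exist arbitrarily close to the fivebranes if and only if $1/2\le j^2\le1$. We find the innermost stable radius exactly for $j>1$, and to leading order just below $j^2=1/2$. Stability refers to homogeneous classical motion and holds for all time.

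## 1 Introduction.

A D-brane moving near NS5-branes is one of the few time dependent systems in string theory that can be followed in detail, and it gives a geometric model of the rolling tachyon [1, 2]. Kutasov showed that there are no stable orbits when the transverse space is $\mathbf R^4$ [1]. Above a critical angular momentum the probe is kept out of the throat, and below it an incoming probe is absorbed. Circular orbits require both the energy and the angular momentum to be tuned [3].

Thomas and Ward [4] found that bound orbits do appear, at low energy, when one transverse direction is a circle of radius $R_c$. They obtained them by smearing the fivebranes over the circle, which is valid only at distances much larger than $R_c$. They left open why the critical angular momentum seemed unaffected by the change of geometry.

Chen and Sun [5] used the full harmonic function and studied the two slices on which the probe does not move along the circle. Their bound orbits also lie below the escape energy, and in the throat they recovered the uncompactified behaviour. Circular geodesics of a caged black hole, which involves the same harmonic function, were classified in [6]. There the stable circular orbits end at a finite radius.

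In this work we treat the motion without smearing and without restricting to a slice. Let $\tilde E$ and $\tilde L$ be the energy and the $SO(3)$ angular momentum per unit mass, and let $\mathcal F$ be the dimensionless electric field. Everything depends on the two combinations

$$
j=\frac{\tilde L}{\sqrt k\,l_s\,\mathcal E},\qquad 
\varepsilon=\frac{R_c^2}{kl_s^2}\Big(1-\frac1{\mathcal E^2}\Big),\qquad\text{where }\ \mathcal E=\tilde E\sqrt{1-\mathcal F^2}. \tag{1.1}
$$

The critical angular momentum of [1] is $j=1$, and the escape energy is $\varepsilon=0$. We prove three statements.

**I. Depth.** Let $\rho_*(j)$ be the infimum of the radii, in units of $R_c$, of balls around the fivebranes that support stable orbits with the given $j$. Then

$$
\rho_*(j)=\begin{cases} r_c(j), & j>1,\\ 0, & 1/2\le j^2\le 1,\\ \text{strictly positive}, & j^2<1/2,\end{cases} \tag{1.2}
$$

where $r_c$ is given by (4.3). As $j^2$ increases to $1/2$,

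$$
\rho_*^2=\big(28+o(1)\big)(1-2j^2). \tag{1.3}
$$

**II. Angular momentum.** For every $j\ge0$ there are stable orbits in infinitely many energy windows, located at $\varepsilon_n\sim-1/(6\sqrt3\,n)$ for large integers $n$.

**III. Energy.** There is an absolute constant $C_*$ such that stable orbits exist whenever $\varepsilon\ge0$ and $j^4(1+16j^2\varepsilon)\ge C_*$. For $j=0$ and $\varepsilon\ge0$ there are none.

We first review the background and the probe action, and map the motion to a Newtonian problem. We then discuss the dynamics without and with angular momentum, near the escape energy, and deep in the throat. We close with some remarks on the scope of the results.

## 2 Effective action and background solution.

The fivebrane metric and dilaton are [7]

$$
ds^2=\eta_{\mu\nu}dx^\mu dx^\nu+H\,dX^mdX^m,\qquad e^{2(\phi-\phi_0)}=H. \tag{2.1}
$$

Write $X=R_c\,x$ with $x=(\vec r,y)$ and $y\sim y+2\pi$. Then $H=1+\lambda U$, where $\lambda=kl_s^2/R_c^2$ and

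$$
U=\sum_{n\in\mathbf Z}\frac1{r^2+(y-2\pi n)^2}=\frac{\sinh r}{2r(\cosh r-\cos y)}=\frac1{2r}\Big(1+2\sum_{n\ge1}e^{-nr}\cos ny\Big). \tag{2.2}
$$

Smearing replaces $U$ by $1/2r$. Let $\rho^2=r^2+y^2$ with $|y|\le\pi$. For small $\rho$, expanding the images in Chebyshev polynomials gives

$$
U=\frac1{\rho^2}+\frac1{12}+V,\qquad V=\frac{\rho^2}{720}C_2(y/\rho)+\frac{\rho^4}{30240}C_4(y/\rho)+O(\rho^6). \tag{2.3}
$$

Here $C_2(z)=4z^2-1$ and $C_4(z)=16z^4-12z^2+1$, and $V$ is analytic in $\rho^2$ and $y^2$.

For a homogeneous probe parallel to the fivebranes the $B$-field has no pullback. The Born-Infeld action is

$$
S=-m\int dt\,\sqrt{H^{-1}(1-\mathcal F^2)-\dot X^m\dot X^m}, \tag{2.4}
$$

where $m$ is the tension times the volume. Let $\Pi_m$ and $n_e$ be the momentum and the conserved electric flux, per unit mass. The Hamiltonian is

$$
\tilde E=\sqrt{n_e^2+(1+\Pi^2)/H}. \tag{2.5}
$$

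It follows that $\mathcal F=n_e/\tilde E$ is constant, as noted in [5], and that $\mathcal E^2=(1+\Pi^2)/H$.

## 3 Newtonian map.

Hamilton's equations read $\dot X=\Pi/(\tilde EH)$ and $\dot\Pi=\mathcal E^2\nabla_XH/(2\tilde EH)$. We make the usual Maupertuis change of time, $d\sigma=\mathcal E\sqrt\lambda\,dt/(\tilde ER_cH)$, and denote $d/d\sigma$ by a prime. Then $\Pi=\mathcal E\sqrt\lambda\,x'$ and $x''=\frac12\nabla U$. With $p_r=r'$ and $p_y=y'$, the conservation laws become

$$
p_r^2+p_y^2+\frac{j^2}{r^2}-U(r,y)=\varepsilon. \tag{3.1}
$$

Conversely, every solution of this Newtonian problem with $\varepsilon<1/\lambda$ is a brane trajectory, for any value of the flux.

We call an orbit **bound** if it stays for all time, past and future, in a compact set not containing the fivebranes. The times $t$ and $\sigma$ are comparable on such an orbit. We call it **stable** if every sufficiently small change of the initial position and momentum again gives a bound orbit. The change is allowed to alter $j$ and $\varepsilon$. A region **supports** the stable orbit if all these neighbouring orbits stay inside it.

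We use two forms of Moser's twist theorem [8].

**(T1)** Consider a map $(\varphi,I)\mapsto(\varphi+\gamma I+g_1,\ I+g_2)$ of an annulus, with $0<\gamma\le1$. Suppose that $g_1,g_2$ are real analytic on a fixed complex neighbourhood, and that every closed curve encircling the annulus meets its image. There is a $\delta_0>0$, independent of $\gamma$, such that $|g_1|+|g_2|<\gamma\delta_0$ on that neighbourhood guarantees an invariant curve encircling the annulus.

**(T2)** Suppose an analytic area preserving map has an elliptic fixed point whose multiplier is not a root of unity of order at most four, and whose first Birkhoff coefficient is non-zero. Then the point is enclosed by invariant curves. All nearby area preserving maps have invariant curves in the same annulus.

The first form gives a standard averaging criterion, which we state in the form we need.

**Lemma.** Let $F_0(q,v)$ be a real analytic Hamiltonian. Let $D$ be a closed disc filled by closed orbits of $F_0$, of non-constant period, around an equilibrium. Fix a complex neighbourhood $\mathcal D$ of $D$ and a constant $M_0$. Let $F(q,v,\tau)$ be real analytic on $\mathcal D$, smooth and $2\pi$-periodic in $\tau$, with mean $\bar F$, and suppose

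$$
\int_0^{2\pi}\sup_{\mathcal D}|F|\,d\tau\le M_0,\qquad \sup_{\mathcal D}|\bar F-F_0|\le\delta .
$$

If $\nu>0$ and $\delta$ are below a threshold depending only on $F_0,D,\mathcal D,M_0$, then all solutions of the Hamiltonian $\nu F$ that start in a fixed neighbourhood of the equilibrium remain in $D$ for all $\tau$.

*Proof.* By Cauchy's estimates and one Picard iteration, the period map on a smaller complex domain is $\mathrm{id}+2\pi\nu X_{\bar F}+O(\nu^2)$, where $X_{\bar F}$ is the Hamiltonian vector field. It therefore differs from the time $2\pi\nu$ map of $F_0$ by $O(\nu(\delta+\nu))$.

Choose an annulus inside $D$ on which the frequency of $F_0$ has non-zero derivative, and use that frequency as the coordinate $I$. Area preservation gives the intersection property, so (T1) applies with $\gamma=2\pi\nu$. The disc inside the invariant curve is invariant, and a solution moves only by $O(\nu)$ during one period. ∎

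The hypotheses survive small changes of $j$ and $\varepsilon$. Whenever we apply the Lemma or (T2), we therefore obtain stability in the sense defined above.

## 4 Probe brane dynamics.

### 4.1 Motion without angular momentum.

Let $j=0$ and $\varepsilon\ge0$. The motion is planar, and we let $r$ take both signs. The orbits are geodesics of the Jacobi metric $(\varepsilon+U)(dr^2+dy^2)$ on a punctured cylinder. We show that this metric is negatively curved, a mechanism known from other multi-centre problems [9, 10].

Since $\cosh r-\cos y=2|\sinh\frac12(r+iy)|^2$, the logarithm of this factor is harmonic in $(r,y)$. Hence

$$
\nabla^2\ln U=\frac1{r^2}-\frac1{\sinh^2r}>0,\qquad 
\nabla^2\ln(\varepsilon+U)=\frac{U\,\nabla^2\ln U}{\varepsilon+U}+\frac{\varepsilon U|\nabla\ln U|^2}{(\varepsilon+U)^2}>0. \tag{4.1}
$$

The curvature is thus negative everywhere. Every compact invariant set is then hyperbolic, with local stable and unstable manifolds of uniform size that vary continuously [11].

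Suppose there were a stable orbit. By Baire's theorem, for some compact region the set of orbits confined to it would have a non-empty interior $O$ in the energy surface. This set $O$ is invariant and has finite volume, so recurrent points are dense in it.

The local stable and unstable manifolds of a recurrent point lie in $O$, because their orbits converge to an orbit that returns arbitrarily close to that point. By continuity, $\bar O$ contains both local manifolds of each of its points. It therefore contains a neighbourhood of each of its points. So $\bar O$ is both open and compact, which is impossible in a connected non-compact energy surface. This proves the last sentence of III.

### 4.2 Combined radial and angular motion.

**Circular orbits.** The radial equation is

$$
r''=\frac{j^2-G(r,y)}{r^3},\qquad G=-\tfrac12r^3\partial_rU. \tag{4.2}
$$

By (2.2), both $U$ and $G$ have positive Fourier coefficients in $y$. At fixed $r$ they are therefore largest at $y=0$. The function $G(r,0)=\sum_n[1+(2\pi n/r)^2]^{-2}$ increases strictly from $1$ to $\infty$. So for each $j>1$ there is exactly one solution $r_c(j)$ of

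$$
j^2=G(r_c,0)=\frac{r_c}{4}\coth\frac{r_c}{2}+\frac{r_c^2}{8\sinh^2(r_c/2)}, \tag{4.3}
$$

and every positive radius occurs.

For $j>1$ the effective potential $j^2/r^2-U$ tends to $+\infty$ as $r\to0$ and to zero as $r\to\infty$, uniformly in $y$. It has a strict, negative global minimum at $(r_c,0)$. Its negative sublevel sets are compact and shrink to that point. Hence every orbit with $j>1$ and $\varepsilon<0$ is stable, and $\rho_*\le r_c$.

A bound orbit with $\sup r<r_c$ would have $r''$ bounded below by a positive constant, which is impossible. This proves the first line of (1.2). For large $j$ we have $r_c\simeq4j^2$, the smeared value.

**Orbits above the escape energy.** In the smeared background, energy can be stored in the conserved momentum $p_y$, where it cannot unbind the probe. In the true background $p_y$ is not conserved, and we must show that the stored energy never leaks out. For $j>0$ and $\varepsilon\ge0$ put

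$$
r=4j^2u,\qquad p_r=\frac v{4j},\qquad \xi=\frac1{1+16j^2\varepsilon},\qquad \nu=\frac{\sqrt\xi}{4j^2},
$$

$$
K_0=v^2+\frac1{u^2}-\frac2u,\qquad \Delta=16j^2U-\frac2u=\frac4u\sum_{n\ge1}e^{-4j^2nu}\cos ny .
$$

We use $y$ as the time. Since $dp_r\wedge dr=j\,dv\wedge du$, the Hamiltonian for $(u,v)$ is $-p_y/j$. By (3.1) this equals $\nu F$ up to a constant, where

$$
F=\frac1\xi\Big(1-\sqrt{1-\xi(1+K_0-\Delta)}\Big). \tag{4.4}
$$

Let $F_0$ be the same expression with $\Delta=0$.

Take a small complex neighbourhood of $(u,v)=(1,0)$ on which $\mathrm{Re}\,u\ge\frac12$ and $|\arg u|\le\pi/6$. The Fourier series gives $|\Delta|\le8/(e^{2j^2}-1)\le4/j^4$, so that $\xi|\Delta|\le64\nu^2$. The image sum gives $|U|\le\sum_n[2j^4+(y-2\pi n)^2]^{-1}$, so that $\int_0^{2\pi}\sup|\Delta|\,dy$ is bounded by an absolute constant. For small $\nu$,

$$
F=F_0-\frac{\Delta}{2\sqrt{1-\xi(1+K_0)}}+O(\xi|\Delta|^2).
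$$

Since $\Delta$ has zero mean, the bounds required by the Lemma hold with $\delta=O(\nu^2)$, uniformly in $j$ and $\varepsilon$.

It remains to check the twist. The Kepler Hamiltonian is $K_0=-N^{-2}$, where $N-1$ is the radial action. The frequency of $F_0$ is therefore

$$
\frac{dF_0}{dN}=\frac1{N^2\sqrt{(1-\xi)N^2+\xi}}, \tag{4.5}
$$

which is strictly decreasing in $N$ for every $\xi\in[0,1]$. The Hamiltonians $F_0$ form a compact family, so a single threshold $\nu_0$ serves for all of them. The condition $\nu\le\nu_0$ is statement III with $C_*=1/(16\nu_0^2)$.

These orbits are helices of radius close to $4j^2$, winding around the circle. For any $R_c$ they exist at every $\mathcal E\ge1$, once $j^4\ge C_*$. When $R_c^2/kl_s^2$ is large, they also exist at small $j$, where their radius is far below $R_c$.

### 4.3 Motion just below the escape energy.

Fix any $j\ge0$ and let $a=-\varepsilon>0$ be small. We construct orbits which pass the fivebranes on the far side of the circle, near $y=\pi$, and then make a long excursion to large $r$. The return map will be rescaled to the Hénon map, a method familiar from the study of homoclinic tangencies [12].

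**The inner passage.** On the invariant slice $y=\pi$ the function $r^2U=\frac r2\tanh\frac r2$ increases from $0$ to $\infty$. A zero energy orbit coming in along this slice therefore has one simple turning point, or passes regularly through $r=0$ if $j=0$. Fix a large $r_0$. The passage from $r_0$ back to $r_0$ defines an analytic map near $(y,p_y,a)=(\pi,0,0)$. It also depends smoothly on $j$, as one sees in Cartesian coordinates.

For $r_0\le r\le r_1=c/a$, with $c$ a small constant, use $r$ as the time. Replace $y$ by

$$
Y=y\mp p_y\int_{r_0}^r\frac{d\tilde r}{\sqrt{1/2\tilde r-j^2/\tilde r^2-a-p_y^2}},
$$

with the upper sign on the outgoing branch. The canonical pair $(Y,p_y)$ is constant in the smeared background. In the true background its vector field vanishes at $(\pi,0)$. Where $a+p_y^2\le1/8r$, each derivative of this vector field is bounded by a power of $r$ times $e^{-r}$.

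These bounds are integrable in $r$. By Gronwall's inequality, the map $\mathcal S$ from incoming to outgoing values of $(Y,p_y)$ at $r_1$ has derivatives bounded independently of $a$ and $c$. For any fixed $C$ it is defined on $|Y-\pi|+|p_y|\le C\sqrt a$, provided $c$ is small enough.

The map $\mathcal S$ fixes $(\pi,0)$, and its linearisation there follows from $\delta y''=\frac12U_{yy}\,\delta y$. On $y=\pi$ we have $U_{yy}>0$. A solution starting with $\delta y=1$ and $\delta p_y=0$ thus keeps $\delta y\ge1$, and ends with

$$
\frac{\partial p_y^{\rm out}}{\partial Y^{\rm in}}\ \ge\ \frac12\int_{r\le r_0}U_{yy}\,d\sigma\ \ge\ \gamma_0>0, \tag{4.6}
$$

where $\gamma_0$ is independent of $a$ and $c$.

**The excursion.** For $r\ge r_1$ and $p_y=O(\sqrt a)$, rescale lengths by $a$ and time by $a^{3/2}$. The motion becomes a compact regular piece of a Kepler flow, with corrections that are exponentially small in $1/a$ together with their derivatives.

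Up to these corrections $p_y$ is conserved, and $Y$ advances by $p_y$ times the time that the smeared orbit spends in $r>r_0$. This time is the Kepler period $\frac\pi2(a+p_y^2)^{-3/2}$, minus a function of $a+p_y^2$ that is analytic at zero. We absorb the second term into $\mathcal S$, which does not affect (4.6). The return map is then $\mathcal S$ followed by

$$
Y\mapsto Y+\Theta(p_y),\qquad \Theta(p_y)=\frac{\pi p_y}{2(a+p_y^2)^{3/2}}. \tag{4.7}
$$

The function $\Theta$ has a non-degenerate maximum at $p_*=\sqrt{a/2}$. With $B>0$ a numerical constant,

$$
\Theta(p_*+a^2\zeta)=\frac{\pi}{3\sqrt3\,a}-Ba^2\zeta^2+O(a^{7/2}). \tag{4.8}
$$

**The return map.** By (4.6) there is a $Y_*=\pi+O(\sqrt a)$, continuous in $a$, such that $\mathcal S$ leaves the momentum of $(Y_*,p_*)$ unchanged. The total advance of $Y$ at this point is $\Phi(a)=\pi/(3\sqrt3a)+O(\sqrt a)$. Write

$$
\Phi=2\pi n+a^2h,\qquad Y=Y_*+a^2\omega,\qquad p_y=p_*+a^2\zeta .
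$$

Let $\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)$ be the derivative of $\mathcal S$ at $(Y_*,p_*)$. It is bounded, has unit determinant, and satisfies $\gamma\ge\gamma_0/2$. On bounded sets the return map is

$$
\bar\zeta=\gamma\omega+\delta\zeta,\qquad \bar\omega=\alpha\omega+\beta\zeta+h-B\bar\zeta^2,
$$

up to errors that vanish as $a\to0$, with any fixed number of derivatives. Eliminate $\omega$, and put $T=\alpha+\delta$ and $z=\gamma B\zeta-T/2$. This gives the Hénon map

$$
z_{i+1}+z_{i-1}=M-z_i^2,\qquad M=\gamma^2Bh+T^2/4-T. \tag{4.9}
$$

For each large $n$, the parameter $h$ sweeps through any prescribed bounded interval as $a$ varies near $1/(6\sqrt3n)$. By continuity there is a value $a_n\sim1/(6\sqrt3n)$ at which $M=-3/4$.

Setting $z=Z-\frac12$ then gives $Z_{i+1}+Z_{i-1}=Z_i-Z_i^2$. The origin is elliptic, with rotation angle $\pi/3$. Substituting $Z_i=A\cos i\Omega-\frac12A^2+\frac14A^2\cos2i\Omega+O(A^3)$ yields

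$$
\cos\Omega=\tfrac12+\tfrac38A^2+\dots,
$$

so the first Birkhoff coefficient is non-zero. The hypotheses of (T2) are open, and so they hold for the exact return map when $n$ is large. This proves II, and shows that $\rho_*(j)$ is finite for every $j$.

### 4.4 Deep throat region.

Put $w=\rho^2=e^{2s}$, $p_s=\rho\rho'$, $y=\rho\sin\theta$ and $\eta=\varepsilon+\frac1{12}$. The total angular momentum in four dimensions is $J$, where $J^2=p_\theta^2+j^2/\cos^2\theta$. It is not conserved. Multiplying (3.1) by $w$ gives

$$
p_s^2+J^2-1=w(\eta+V). \tag{4.10}
$$

The term $1/\rho^2$ also cancels from the virial identity, which reads

$$
w''=2\eta+2V+x\cdot\nabla V. \tag{4.11}
$$

These two equations suggest the mechanism. A small orbit must have $J\simeq1$, and it then follows a great circle of the three-sphere. This circle is inclined to the slice $y=0$ at an angle $\iota$, with $\cos\iota=j$. Define

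$$
b=2j^2-1=\cos2\iota .
$$

Averaging (4.11) over the circle gives $w''\simeq2\eta-bw/180$. The tidal field of the images should therefore confine the probe when $\iota<45^\circ$. We now prove this and treat the borderline.

**Normal form.** The flow generated by $J$ is uniform motion on great circles. For $J>j$, the angle $\psi$ conjugate to $J$ is thus given by $\sin\theta=\sqrt{1-j^2/J^2}\,\sin\psi$. For $j=0$ it is the polar angle in the plane of motion.

Since $V$ depends only on $w$ and $\sin^2\theta$, equation (4.10) is analytic in $J$ near $1$, even if $j=1$. We solve it for $J$ and use $\psi$ as the time. The Hamiltonian for $(s,p_s)$ is

$$
1-J=\frac12\Big[p_s^2-\eta w-\frac{w^2}{720}C_2(z)-\frac{w^3}{30240}C_4(z)\Big]+O_4,\qquad z^2=(1-j^2)\sin^2\psi. \tag{4.12}
$$

Here $O_4$ denotes an analytic function, periodic in $\psi$, that vanishes to fourth order in $w$, $\eta$ and the momentum. It is uniform for bounded $j$. The averages over $\psi$ are

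$$
\langle C_2\rangle=-b,\qquad \langle C_4\rangle=\tfrac12(3b^2-1).
$$

Choose a periodic function $\chi=w^2\chi_2(\psi)+w^3\chi_3(\psi)$ such that $\partial_\psi\chi$ cancels the oscillating parts of the $C_2$ and $C_4$ terms. The canonical transformation $p_s=P+\partial_s\chi$ gives the Hamiltonian

$$
K=\frac{P^2}2+\frac12\Big[-\eta w+\frac{b\,w^2}{720}+\frac{(1-3b^2)w^3}{60480}\Big]+4\chi_2Pw^2+O_4. \tag{4.13}
$$

One rescaling covers all values of $b$. For small $\mu>0$ set

$$
\kappa=|b|+\mu,\qquad \nu=\mu\sqrt\kappa,\qquad w=\mu u,\qquad P=\nu v,\qquad \eta=\mu\kappa\hat\eta .
$$

The last two terms of (4.13), divided by $\nu^2$, are $O(\mu/\sqrt\kappa)=O(\mu^{1/2})$. The pair $q=\frac12\ln u$ and $v$ evolves in $\psi$ with the Hamiltonian $\nu\hat K$, where

$$
\hat K=\frac{v^2}2+\frac{W(u)}2+O(\mu^{1/2}),\qquad W=-\hat\eta u+\frac{b\,u^2}{720\kappa}+\frac{(1-3b^2)\mu\,u^3}{60480\kappa}. \tag{4.14}
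$$

The error estimate holds on bounded complex sets of $(u,v,\hat\eta)$, and hence also for derivatives. Note that

$$
W_{uu}=\frac{28b+(1-3b^2)\mu u}{10080\,\kappa}. \tag{4.15}
$$

**Existence of stable orbits.** Choose $\hat\eta$ so that $W_u(1)=0$, and consider three limits.

1. For fixed $0<b\le1$ and $\mu\to0$, we have $W\to(u^2-2u)/720$.
2. For $b=0$ and $\mu\to0$, we have $W=(u^3-3u)/60480$.
3. For $b\to0^-$ with $\mu=28(1+\delta)|b|$ and $\delta>0$ fixed, $W$ tends to a cubic that has $W_{uu}>0$ on $u\ge1$, by (4.15).

In each case the limiting potential has a non-degenerate minimum at $u=1$ and increases without bound to its right. As a function of $q$, the well ends on the left either at another critical point or at $q=-\infty$, where the potential has a finite limit. Either way the period diverges at the rim. Being analytic, the period is non-constant on every small disc around the minimum.

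The Lemma now gives stable orbits with $w/\mu$ as close to $1$ as we wish. The condition $J>j$ is automatic if $j<1$. If $j=1$ we may take $\chi=0$, and then $J-1=-\nu^2\hat K>0$ near the minimum because $W(1)<0$.

Cases 1 and 2 show that $\rho_*=0$ for $1/2\le j^2\le1$. Case 3 gives the upper bound in (1.3).

**Absence of smaller stable orbits.** Fix $0<\delta<1$ and suppose that

$$
b<0,\qquad \mu\le28(1-\delta)|b|,\qquad \mu\le\mu_\delta, \tag{4.16}
$$

where $\mu_\delta$ is small and depends only on $\delta$. We claim that for each $(j,\varepsilon)$ the ball $w\le\mu$ contains at most one bound orbit, up to rotations and time translations. Such a ball cannot support a stable orbit. The claim therefore gives the third line of (1.2) and the lower bound in (1.3).

*Step 1: every bound orbit in the ball lies in the range of (4.14).* By (4.11), $w''=2\eta+O(\mu)$. Since $0<w\le\mu$ for all $\sigma$, we must have $\eta=O(\mu)$. Then $w$ and $w''$ are both $O(\mu)$, and hence so is $w'=2p_s$. Thus $J=1+O(\mu^2)$, and (4.13) is valid along the whole orbit.

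Introduce the time $d\varsigma=2w\,d\psi$, which runs over the whole real line on a bound orbit. Hamilton's equations become

$$
\frac{dw}{d\varsigma}=\partial_PK=P+O(\mu^2),\qquad \frac{dP}{d\varsigma}=-\partial_wK=\frac\eta2+O(\mu\kappa).
$$

Boundedness of $P$ forces $\eta=O(\mu\kappa)$. Over an interval of length $\kappa^{-1/2}$, $P$ therefore changes by $O(\nu)$, while $w$ changes by at most $\mu$. The first equation then gives $P=O(\nu)$. So $v$ and $\hat\eta$ are bounded by absolute constants.

*Step 2: every such orbit stays near an equilibrium.* Let $f=-W_u/2$. By (4.15) and (4.16), $f_u\ge c$ on $[0,1]$, for some $c\in(0,1]$ depending only on $\delta$. In the time $\sqrt\kappa\,\varsigma$, denoted here by a dot,

$$
\dot u=v+O(\mu^{1/2}),\qquad \dot v=f(u)+O(\mu^{1/2}).
$$

The quantity $Q=vf(u)$ satisfies

$$
\dot Q\ge c(f^2+v^2)-C\mu^{1/2}\ge2c|Q|-C\mu^{1/2}. \tag{4.17}
$$

Since $Q$ is bounded in both directions of time, this requires $|Q|\le C\mu^{1/2}/2c$. Integrating (4.17), we find that the integral of $f^2+v^2$ over any unit interval is $O(\mu^{1/2})$. Both $f(u)$ and $v$ have bounded time derivatives, so both tend to zero uniformly as $\mu\to0$.

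*Step 3: uniqueness.* Take two bound orbits in the ball with the same $(j,\varepsilon)$. Decrease $\mu$ to the larger of their two values of $\sup w$, which preserves (4.16). One orbit now has $\sup u=1$, so Step 2 gives $f(1)=o(1)$. Since $f_u\ge c$, both orbits stay within $o(1)$ of $(u,v)=(1,0)$.

In the time $\psi$ the equations are

$$
\frac{dq}{d\psi}=\nu\big[v+O(\mu^{1/2})\big],\qquad \frac{dv}{d\psi}=\nu\big[2uf(u)+O(\mu^{1/2})\big],
$$

where the errors are also small in $C^1$. Near $u=1$ we have $\partial_q(2uf)=4f_u(1)+o(1)$, which is at least $3c$. The differences between the two orbits at equal $\psi$ therefore obey

$$
\frac d{d\psi}(\Delta q\,\Delta v)\ge c'\nu(\Delta q^2+\Delta v^2)\ge2c'\nu|\Delta q\,\Delta v|,
$$

for some $c'>0$. The product $\Delta q\,\Delta v$ is bounded for all $\psi$, so it vanishes identically. The first inequality then gives $\Delta q=\Delta v=0$. This proves the claim and completes the proof of I.

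## 5 Discussion.

We have shown that the bound orbits of [4] are not confined to large distance or low energy. Stable circular orbits continue to arbitrarily small radius, and stable helical orbits exist above the escape energy.

The results also answer the question raised in [4] about the critical angular momentum. For the existence of stable orbits there is no critical value. For stable orbits deep in the throat there is a window,

$$
\frac{kl_s^2}{2}\,\tilde E^2(1-\mathcal F^2)\ \le\ \tilde L^2\ \le\ kl_s^2\,\tilde E^2(1-\mathcal F^2). \tag{5.1}
$$

Its upper end is the critical value of [1]. Its lower end corresponds to an inclination of $45^\circ$ and cannot be seen on the slices studied in [5]. A critical inclination caused by a tidal field is familiar from the Lidov–Kozai effect (see [13]), although here the instability is in the size of the orbit. As the stable orbits of Section 4.4 shrink, their energy tends to the value $\mathcal E^{-2}=1+kl_s^2/12R_c^2$.

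Section 4.4 used only the form of (2.3) and the positivity of the coefficients $c_1,c_2$ of $C_2,C_4$. The threshold $j^2=1/2$ therefore holds for any collinear arrangement of further fivebranes that is symmetric under reflection about the given stack. The number $28$ in (1.3) is then replaced by $2c_1/3c_2$. The results with $\varepsilon<0$ also hold in the decoupling limit of [2], where $H=\lambda U$ and $\varepsilon=-1/(\lambda\mathcal E^2)$.

Our statements concern the classical homogeneous probe. Each orbit stays a finite distance from the fivebranes, so the local string coupling along it is small for sufficiently small $g_s$. We have not included closed string emission [14], higher derivative corrections, or inhomogeneous fluctuations of the world-volume, and any of these may give the orbits a finite lifetime. We have not computed $C_*$. For $j^2$ well below $1/2$ we have shown only that $\rho_*$ is positive and finite. It would be interesting to determine it there, and to extend the throat analysis to tori, where the $SO(3)$ symmetry is lost.
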